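\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\title{Skorokhod embedding by domains: heavy tails and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stop a Brownian motion when it leaves a domain, and record only its
horizontal position. Gross showed that simply connected planar domains
produce in this way every centered law $\mu$ of finite variance. We replace
both hypotheses by the condition $\int_0^\infty\mu(|x|>s)^2\,ds<\infty$, and
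show that no weaker bound on the tails suffices. We then determine exactly
which laws on $\R^n$, $n\geq2$, are produced by domains with integrable exit
time. One extra dimension is enough for all of them.
\end{abstract}

\section{Introduction}

A Skorokhod embedding of a probability measure $\mu$ is a stopping time,
classically of finite mean, at which Brownian motion has law $\mu$. Many
constructions are surveyed in \cite{Ob}. In that of Root \cite{Root}, the
motion stops when its graph enters a fixed subset of space-time.

Gross \cite{Gr} replaced the time coordinate by a second Brownian motion.
Let $Z_t=(X_t,Y_t)$ be a standard Brownian motion in $\R^n\times\R^m$. For a
domain (a connected open set) $\Omega$ containing the origin, put
\[
T_\Omega=\inf\{t>0\mid Z_t\notin\Omega\}.
\]
We say that $\Omega$ \emph{embeds} $\mu$ if $T_\Omega<\infty$ almost surely and
$X_{T_\Omega}\sim\mu$. Gross's theorem states that for $n=m=1$, every centered
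law of finite variance is embedded by a simply connected domain.

Boudabra and Markowsky \cite{BM1,BM2} extended this to centered laws
$\mu\neq\delta_0$ with a finite moment of order $p>1$, obtaining
$\E T_\Omega^{p/2}<\infty$, and left open the range $\frac12\leq p\leq1$.
Boudabra \cite{Bo} treated $p=1$ under the extra assumption that a certain
Hilbert transform is integrable, and asked for a construction when $p<1$.
In another direction, Gross asked whether every law on $\R^n$ which has a
Skorokhod embedding has one given by a domain in some $\R^{n+m}$. We know of
no earlier result on that question.

Here we settle both matters. Call a planar domain \emph{vertically convex}
if it meets every vertical line in a connected, possibly empty, set. Such a
domain is simply connected.

\begin{thm}\label{thm:plane}
Let $\mu$ be any probability measure on $\R$.
\begin{enumerate}
\item[(i)] Some vertically convex planar domain embeds $\mu$ if and only if
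\begin{equation}\label{eq:tail}
\int_0^\infty\mu(|x|>s)^2\,ds<\infty.
\end{equation}
\item[(ii)] If the support of $\mu$ has empty interior and \eqref{eq:tail}
fails, then no simply connected planar domain embeds $\mu$.
\item[(iii)] If $\mu\neq\delta_0$ has a finite moment of order
$p\in(\frac12,1)$, then the domain in (i) can be chosen with
$\E T_\Omega^{p/2}<\infty$.
\end{enumerate}
\end{thm}

By Markov's inequality, \eqref{eq:tail} holds whenever
$\int|x|^{1/2}d\mu<\infty$; the mean need not vanish, or even exist. It is the
best possible tail condition. Indeed, if a random variable violates it, then
so does the smaller variable obtained by rounding it towards zero to an
integer, and (ii) applies. We will also see that (iii) is false at both
$p=\frac12$ and $p=1$.

For $n\geq2$, let $\Gamma_n$ be the fundamental solution of $-\frac12\Delta$ in
$\R^n$, so that $\Gamma_2(x)=-\frac1\pi\log|x|$ and $\Gamma_n(x)=c_n|x|^{2-n}$ for
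$n\geq3$. A set is \emph{polar} if Brownian motion almost surely avoids it at
all positive times.

\begin{thm}\label{thm:space}
Let $n\geq2$, let $\mu$ be a probability measure on $\R^n$ with finite second
moment, and let $U=\Gamma_n*\mu$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some $m$, a domain $\Omega\subseteq\R^{n+m}$ embeds $\mu$, and
$\E T_\Omega<\infty$.
\item[(b)] A domain of the form $\Omega=\{(x,y)\in\R^{n+1}: |y|<b(x)\}$, where
$b:\R^n\to[0,\infty]$, embeds $\mu$, and $\E T_\Omega<\infty$.
\item[(c)] $U\leq\Gamma_n$, $U$ is bounded above, and the points of
discontinuity of $U$ form a polar set.
\end{enumerate}
For $n\geq3$ the equivalence holds for every probability measure $\mu$, once
the requirement $\E T_\Omega<\infty$ is removed from (a) and (b).
\end{thm}

The inequality $U\leq\Gamma_n$ holds for every law with a Skorokhod embedding
(Lemma \ref{lem:occ}; compare Rost \cite{Rost}). The answer to Gross's
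question is therefore positive, with $m=1$, whenever $U$ is finite and
continuous, for instance when $\mu$ has a bounded density. In general the
answer is negative for every $n\geq2$ (Proposition \ref{prop:counter}).

Section \ref{sec:proofs} proves the two theorems. Section \ref{sec:examples}
contains examples and counterexamples, and Section \ref{sec:open} lists what
remains open.

\section{Proofs of the theorems}\label{sec:proofs}

Throughout, $C$ denotes a constant which may change from line to line.

\subsection{The plane}

Like Gross, we construct a conformal map whose real part on the boundary is
a quantile function, and we arrange the quantiles monotonically as in
\cite{BM2}. These boundary values need not be integrable, so Fourier series
are not available. Instead we use the classical device of subtracting terms
from the Cauchy kernel.

Identify the unit disc $D$ with the upper half-plane $\Hh$ by
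$z=i(1+\zeta)/(1-\zeta)$. The uniform measure on $\partial D$ becomes
$\kappa(dt)=dt/(\pi(1+t^2))$. We write $H^p$ for the Hardy space of the disc
transported to $\Hh$, so that $\|f\|_p^p=\int|f|^pd\kappa$ for $f\in H^p$. Let
$f$ map $\Hh$ conformally onto $\Omega$, with $f(i)=0$. By conformal invariance,
$Z_{T_\Omega}$ is distributed as the nontangential boundary value of $f$ under
$\kappa$ (see for example \cite{Bo}). By Burkholder's theorem \cite{Bu},
$\E T_\Omega^{p/2}<\infty$ if and only if $f\in H^p$. We also need the following.

\begin{thm}[Royster and Ziegler, Theorem 1 in \cite{RZ}]\label{thm:RZ}
A nonconstant analytic function $\varphi$ maps $D$ one-to-one onto a vertically
convex domain if and only if there are $\alpha\in[0,2\pi)$ and $\beta\in[0,\pi]$
such that
\[
\re\left\{-ie^{i\alpha}\left(1-2\zeta e^{-i\alpha}\cos\beta+\zeta^2e^{-2i\alpha}\right)
\varphi'(\zeta)\right\}\geq0\qquad\text{for all }\zeta\in D.
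\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
\emph{Sufficiency in (i).} The law $\delta_0$ is embedded by the complement of
the ray $\{iy: y\leq-1\}$, so assume $\mu\neq\delta_0$. Let
$G(v)=\inf\{x:\mu((-\infty,x])\geq v\}$ and
\[
Q(t)=G\left(\tfrac12+\tfrac1\pi\arctan t\right).
\]
Then $Q$ is nondecreasing and has law $\mu$ under $\kappa$. Since
\[
\int_0^\infty\mu(x>s)^2ds=2\int_0^1(1-v)G^+(v)\,dv,\qquad
\int_0^\infty\mu(x<-s)^2ds=2\int_0^1v\,G^-(v)\,dv,
\]
condition \eqref{eq:tail} gives $\int_0^1v(1-v)|G(v)|\,dv<\infty$, that is,
$\int|Q(t)|(1+|t|)^{-3}dt<\infty$. We may therefore define an analytic function
on $\Hh$ by
\begin{equation}\label{eq:f}
f(z)=\frac{1+z^2}{\pi i}\int_\R\frac{Q(t)}{1+t^2}\,\frac{dt}{t-z}
=\frac1{\pi i}\int_\R\left(\frac1{t-z}-\frac{t+z}{1+t^2}\right)Q(t)\,dt .
\end{equation}
The first expression shows that $f(i)=0$. It also shows that $f(z)/(1+z^2)$ is
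an absolutely convergent Cauchy integral, which at almost every $t$ has a
finite nontangential limit with real part $Q(t)/(1+t^2)$. As $1+z^2$ is real on
the boundary, $\re f=Q$ almost everywhere on $\R$. In particular $f$ is not
constant. Differentiating the second expression, we get
\begin{align*}
\re f'(x+iy)&=\frac1\pi\int_\R\frac{2y(t-x)}{((t-x)^2+y^2)^2}\,Q(t)\,dt\\
&=\frac1\pi\int_0^\infty\frac{2ys}{(s^2+y^2)^2}\bigl(Q(x+s)-Q(x-s)\bigr)\,ds\geq0 .
\end{align*}
The function $\varphi(\zeta)=f(z)$ satisfies $-i(1-\zeta)^2\varphi'(\zeta)=2f'(z)$.
By Theorem \ref{thm:RZ} with $\alpha=\beta=0$, $f$ is one-to-one and
$\Omega=f(\Hh)$ is vertically convex. Since $\re f=Q$ on the boundary, $\Omega$
embeds $\mu$.

\medskip
\emph{Necessity in (i).} Let $\varphi$ map $D$ conformally onto a vertically
convex domain embedding $\mu$, with $\varphi(0)=0$. After a rotation of $D$,
Theorem \ref{thm:RZ} gives $\beta$ such that
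$h(\zeta)=-i(1-2\zeta\cos\beta+\zeta^2)\varphi'(\zeta)$ has nonnegative real part.
By the Herglotz representation, as $r\to1$ the measures
$\re h(re^{i\theta})\,d\theta$ converge weakly to a finite measure $\sigma$, and
$\int|h(re^{i\theta})|\,d\theta=O(\log\frac1{1-r})$. For $\zeta=re^{i\theta}$ we have
\[
\partial_\theta\varphi(\zeta)=k(\zeta)h(\zeta),\qquad
k(\zeta)=\left(2\cos\beta-\zeta-\zeta^{-1}\right)^{-1}.
\]
Let $\rho(\theta)$ be the distance from $\theta$ to $\{\pm\beta\}$ modulo $2\pi$, and
let $A_\delta=\{\rho\geq\delta\}$. The number $k(e^{i\theta})$ is real, and
\[
|k(e^{i\theta})|^{-1}=4\left|\sin\tfrac{\theta-\beta}2\,\sin\tfrac{\theta+\beta}2\right|
\geq4\rho(\theta)^2/\pi^2 .
\]
For fixed $\delta>0$, $k(re^{i\theta})=k(e^{i\theta})+O(1-r)$ uniformly on the closed
set $A_\delta$. Hence
\[
\limsup_{r\to1}\int_{A_\delta}\left|\partial_\theta\re\varphi(re^{i\theta})\right|d\theta
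\leq W(\delta):=\frac{\pi^2}4\int_{A_\delta}\rho^{-2}\,d\sigma .
\]
The function $W$ is nonincreasing, and $\int_0^\pi\delta\,W(\delta)\,d\delta<\infty$ by
Fubini's theorem.

In each of the one or two arcs of $\{\rho>0\}$, fix a point $\theta_j$ at which
$\varphi$ has a finite radial limit. For $\theta$ in the same arc, $\rho$ is at
least $\min(\rho(\theta),\rho(\theta_j))$ between $\theta$ and $\theta_j$. It follows
that $|\re\varphi(e^{i\theta})|\leq C+W(\rho(\theta))$ for almost every $\theta$.

Now let $\Theta,\Theta'$ be independent uniform angles. Since $\rho(\Theta)$ has a
bounded density, the density of $\max(\rho(\Theta),\rho(\Theta'))$ at $\delta$ is at
most $C\delta$. Thus
\begin{align*}
\int_0^\infty\mu(|x|>s)^2ds
&=\E\min\left(|\re\varphi(e^{i\Theta})|,|\re\varphi(e^{i\Theta'})|\right)\\
&\leq C+\E\,W\bigl(\max(\rho(\Theta),\rho(\Theta'))\bigr)<\infty .
\end{align*}

\medskip
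\emph{Part (ii).} Let a simply connected domain $\Omega$ embed $\mu$, where
$S=\operatorname{supp}\mu$ has empty interior. By (i), it is enough to show that
$\Omega$ is vertically convex. Every point of $\partial\Omega$ is regular, and so
lies in the support of harmonic measure. Hence $\partial\Omega\subseteq S\times\R$.
Given $(x,y_1),(x,y_2)\in\Omega$ with $y_1<y_2$, choose $x_-<x<x_+$ outside $S$ so
that both segments $[x_-,x_+]\times\{y_j\}$ lie in $\Omega$. The lines
$\{x_\pm\}\times\R$ meet $\Omega$ and miss $\partial\Omega$, so they lie in $\Omega$.
Thus $\Omega$ contains the boundary of the rectangle $[x_-,x_+]\times[y_1,y_2]$,
and being simply connected it contains the rectangle.

\medskip
\emph{Part (iii).} We show that the function \eqref{eq:f} is in $H^p$. Let
$I_0=[-1,1]$ and $I_j=\{2^{j-1}<|t|\leq2^j\}$ for $j\geq1$, and define $f_j$ by
\eqref{eq:f} with $Q\one_{I_j}$ in place of $Q$. Then $f=\sum_jf_j$ locally
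uniformly, so $\|f\|_p^p\leq\sum_j\|f_j\|_p^p$. Each $f_j$ is the sum of a function
with bounded real part and a multiple of $z$. Analytic functions with values
in a half-plane belong to $H^p$ for $p<1$, so $f_j\in H^p$.

Put $L=2^j$ and $M_j=\max(|Q(L)|,|Q(-L)|)$. Then $f_j=(1+z^2)F_j$, where $F_j$ is
the Cauchy integral of a function supported in $[-L,L]$ and bounded by
$4M_jL^{-2}$. For $|t|>2L$ we have $|F_j(t)|\leq CM_j/(L|t|)$, so since $p<1$,
\[
\int_{|t|>2L}|f_j|^pd\kappa\leq CM_j^pL^{-p}\int_{2L}^\infty t^{p-2}dt\leq CM_j^p/L .
\]
Since $p>\frac12$, there are conjugate exponents $s,s'\in(1,\infty)$ with
$2(1-p)s<1$ and $ps'>1$. H\"older's inequality and the boundedness of the
Hilbert transform on $L^{ps'}(\R)$ give
\begin{align*}
\int_{|t|\leq2L}|f_j|^pd\kappa
&\leq\left(\int_{-2L}^{2L}(1+t^2)^{(p-1)s}dt\right)^{1/s}\|F_j\|_{L^{ps'}(\R)}^p\\
&\leq CL^{2p-2+1/s}\cdot M_j^pL^{-2p+1/s'}=CM_j^p/L .
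\end{align*}
Finally, by monotonicity $|Q(\pm2^j)|\leq|Q(0)|+|Q(\pm t)|$ for
$t\in[2^j,2^{j+1}]$, and this interval has $\kappa$-measure comparable to $2^{-j}$.
Therefore
\[
\|f\|_p^p\leq C\sum_{j\geq0}2^{-j}M_j^p\leq C\left(|Q(0)|^p+\int|x|^pd\mu\right)<\infty .
\qedhere
\]
\end{proof}

\subsection{Higher dimensions}

Here an obstacle problem takes the place of the conformal map. It is an
elliptic counterpart of the obstacle problem for Root's barrier studied by
Cox and Wang \cite{CW}, by Gassiat, Oberhauser and dos Reis \cite{GOR}, and
for general Markov processes by Gassiat, Oberhauser and Zou \cite{GOZ}. Its
unknown is a vertical integral of the Green function we are looking for,
a substitution that goes back to Baiocchi \cite{Ba}.

The \emph{Riesz measure} of a superharmonic function $s$ is $-\frac12\Delta s$,
and ``q.e.'' means ``outside a polar set''. We use the following classical
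facts \cite{AG,PS}.
\begin{enumerate}
\item[(F1)] An inequality between two superharmonic functions which holds
almost everywhere holds everywhere. A distribution with nonpositive Laplacian
is given by a superharmonic function.
\item[(F2)] If a family of superharmonic functions is locally uniformly
bounded below, then the lower semicontinuous regularization of its infimum is
superharmonic and equals the infimum q.e.
\item[(F3)] The Riesz measure of a locally bounded superharmonic function
gives no mass to polar sets.
\end{enumerate}
The next two lemmas are also known; we include their short proofs.

\begin{lem}\label{lem:occ}
Let $X$ be a standard Brownian motion in $\R^n$, $n\geq2$, with respect to some
filtration. Let $T$ be a stopping time, with $\E T<\infty$ if $n=2$, and let $\nu$
be the law of $X_T$ on the event $\{T<\infty\}$. Then $\Gamma_n-\Gamma_n*\nu$ is a
density of the occupation measure $A\mapsto\E\int_0^T\one_A(X_t)\,dt$.
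\end{lem}

\begin{proof}
For $0\leq\phi\in C_c^\infty(\R^n)$, the function $F=\Gamma_n*\phi$ is smooth, has
bounded gradient, satisfies $-\frac12\Delta F=\phi$, and tends to $0$ at infinity
if $n\geq3$. It\^o's formula and optional stopping give
$\E\int_0^T\phi(X_t)\,dt=F(0)-\int F\,d\nu=\int\phi\,(\Gamma_n-\Gamma_n*\nu)\,dx$.
\end{proof}

The second is due to de la Vall\'ee Poussin, Grishin and Fuglede. We follow
the argument of Sodin \cite{So}.

\begin{lem}\label{lem:contact}
Let $s_1\leq s_2$ be superharmonic on an open subset of $\R^d$, with Riesz
measures $\lambda_1,\lambda_2$. Then $\lambda_2\leq\lambda_1$ on the set
$A=\{s_1=s_2<\infty\}$.
\end{lem}

\begin{proof}
For $z\in A$ and small $r$, $s_i(z)$ exceeds the mean of $s_i$ on
$\partial B(z,r)$ by $c\int_0^r\lambda_i(B(z,t))t^{1-d}dt$, where $c>0$ depends
only on $d$. This quantity is finite, and is at least as large for $i=1$ as for
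$i=2$. So $\lambda_2(B(z,t))\leq\lambda_1(B(z,t))$ for arbitrarily small $t$. By
the Besicovitch differentiation theorem,
$d\lambda_2/d(\lambda_1+\lambda_2)\leq\frac12$ at $(\lambda_1+\lambda_2)$-almost every
point of $A$.
\end{proof}

From now on write $\Gamma=\Gamma_n$ and $u=\Gamma-U$. The function $u$ is
subharmonic away from the origin. That (b) implies (a) is trivial, and we
prove the other two implications for both versions of Theorem
\ref{thm:space} together.

\begin{proof}[Proof that (a) implies (c)]
Replacing $\Omega$ by $\Omega\times\R^2$, we may assume $m\geq2$. Put $d=n+m$. By
Lemma \ref{lem:occ}, $u$ is the occupation density of $X$ up to $T_\Omega$, so
$U\leq\Gamma$ by (F1). Let $B\subseteq\Omega$ be a ball of radius $r$ about the
origin, and let $\nu$ be the law of $X_{T_B}$. Since $T_B\leq T_\Omega$, the same
lemma gives $U\leq\Gamma*\nu$. The density of $\nu$ is proportional to
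$(r^2-|x|^2)^{(m-2)/2}\one_{|x|<r}$ and is thus bounded. So $U$ is bounded above.

Let $\omega$ be the law of $Z_{T_\Omega}$, and let $g=\Gamma_d-\Gamma_d*\omega$ be the
Green function of $\Omega$ with pole at $0$. It is nonnegative, subharmonic on
$\R^d\setminus\{0\}$ and harmonic on $\Omega\setminus\{0\}$, and the Borel set
$I=\{g>0\}\setminus\Omega$ is polar \cite{PS}. We claim that
\begin{equation}\label{eq:marginal}
u(x)=\int_{\R^m}g(x,y)\,dy\qquad\text{for every }x\neq0 .
\end{equation}
For almost every $x$ this follows from Lemma \ref{lem:occ}, applied to $X$ and
to $Z$. If $|x-x_0|<\eps<|x_0|/2$, then
$g(x,y)\leq C\eps^{-d}\int_{B((x_0,y),2\eps)}g$. This bound is integrable in $y$,
because $u$ is locally integrable. By Fatou's lemma, the right-hand side of
\eqref{eq:marginal} is finite and upper semicontinuous on $\{x\neq0\}$. Viewed
as a function of $(x,y)$, it inherits the sub-mean-value property from $g$.
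Both sides of \eqref{eq:marginal} are thus subharmonic, and (F1) proves the
claim.

Since $\Omega$ is open, $g\one_\Omega$ is lower semicontinuous, and hence so is
$u_0(x)=\int(g\one_\Omega)(x,y)\,dy$. By \eqref{eq:marginal}, $u_0\leq u$ on
$\{x\neq0\}$, with equality outside the Borel set
\[
N=\bigl\{x\neq0:\{y:(x,y)\in I\}\text{ has positive Lebesgue measure}\bigr\}.
\]
At a point of equality $u$ is lower semicontinuous as well as upper
semicontinuous. So $U$ is continuous at every point outside $N\cup\{0\}$.

It remains to see that $N$ is polar. Otherwise it contains a compact set whose
hitting time $S>0$ by $X$ is finite with positive probability. On that event,
conditionally on $X$, the variable $Y_S$ has an everywhere positive density.
Hence $Z_S\in I$ with positive probability, although $I$ is polar.
\end{proof}

\begin{proof}[Proof that (c) implies (b)]
Write $z=(x,y)\in\R^n\times\R$, $e=(0,1)$, $\Hh=\{y>0\}$ and $\Lambda=\Gamma_{n+1}$.
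Functions of $x$ are also regarded as functions of $z$. Let $P$ consist of $0$
and the discontinuity points of $U$. Then $P\times\R$ is polar in $\R^{n+1}$.

We first record that
\begin{equation}\label{eq:uint}
\int_{\R^n}u\,dx\leq\frac1n\int|x|^2d\mu .
\end{equation}
Indeed, $F_r(a)=\int_{|x|<r}(\Gamma(x)-\Gamma(x-a))\,dx$ is a radial $C^1$ function
with $F_r(0)=0$ and $0\leq\Delta F_r\leq2$, so $F_r(a)\leq|a|^2/n$. Integrate this
against $\mu$ and let $r\to\infty$, using $u\geq0$.

Define $\Phi$ on $\overline\Hh$ by
\[
\Phi(z)=-\frac1\pi\log(y+|z|)\quad\text{if }n=2,\qquad
\Phi(z)=2\int_y^\infty\Lambda(x,s)\,ds\quad\text{if }n\geq3 .
\]
In both cases $\Phi$ is harmonic in $\Hh$ and continuous from $\overline\Hh$ to
$(-\infty,\infty]$, and
\[
\Phi(x,0)=\Gamma(x),\qquad\partial_y\Phi=-2\Lambda .
\]

\medskip
\emph{Step 1: the domain.} Let $\mathcal F$ be the family of superharmonic
functions on $\Hh$ which lie above $\max(\Phi,U)$. It contains $\Gamma$. It also
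contains $\Phi+Ly$ for a suitable constant $L$. To see this, note that $U$ is
bounded above, so $U-\Phi\leq0$ on a half-ball about the origin. Also
$U-\Phi\leq0$ on $\{y=0\}$, and $\partial_y(U-\Phi)=2\Lambda$ is bounded outside the
half-ball.

Let $V=\inf\mathcal F$. Since $\max(\Phi,U)$ is lower semicontinuous, the
regularization of $V$ belongs to $\mathcal F$ by (F2), and so equals $V$. Thus
$V\in\mathcal F$ and
\begin{equation}\label{eq:bounds}
\max(\Phi,U)\leq V\leq\min(\Phi+Ly,\Gamma).
\end{equation}
Setting $V(x,0)=\Gamma(x)$ makes $V$ lower semicontinuous on $\overline\Hh$.

For $h>0$, the function $V(x,(y-h)^+)$ is lower semicontinuous and lies
between $\max(\Phi,U)$ and $\Gamma$. It is superharmonic on $\{y>h\}$, and at the
other points of $\Hh$ it has the super-mean-value property because it equals
$\Gamma$ there. So it belongs to $\mathcal F$. This shows that \emph{$V$ is
nonincreasing in $y$}.

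Let $U^*$ be the upper semicontinuous regularization of $U$, and put
\[
O=\{(x,y)\in\R^{n+1}:V(x,|y|)>U^*(x)\}.
\]
This set is open and contains the origin, and its vertical sections are
symmetric intervals. Its component $\Omega$ containing the origin therefore
has the form required in (b). By monotonicity,
\begin{equation}\label{eq:contact}
(x,y)\in\overline\Hh\setminus O,\quad x\notin P
\qquad\Longrightarrow\qquad V(x,s)=U(x)\text{ for all }s\geq y .
\end{equation}
Moreover, $V$ is harmonic in $O\cap\Hh$. Indeed, each point of this set is the
center of a closed ball in $\Hh$ on which $U<c<V$ for some constant $c$.
Replacing $V$ inside the ball by its Poisson integral gives a member of
$\mathcal F$ lying below $V$, which must be $V$ itself.

\medskip
\emph{Step 2: the Riesz measure.} Let $\lambda$ be the Riesz measure of $V$ on
$\Hh$. It vanishes on $O\cap\Hh$, and by \eqref{eq:bounds} and (F3) it vanishes
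on $P\times(0,\infty)$. By \eqref{eq:contact} it is carried by $\{V=U\}$. For
$h>0$ we have $U\leq V(\cdot+he)\leq V$, and all three functions agree on that
set. Lemma \ref{lem:contact}, with $s_2=V$ and with $s_1=U$ or
$s_1=V(\cdot+he)$, gives
\begin{equation}\label{eq:lambda}
\lambda\leq\mu\otimes dy,\qquad
\lambda(A)\leq\lambda(A+he)\quad\text{for Borel }A\subseteq\Hh .
\end{equation}

Extend $R=V-\Phi$ from $\Hh$ to a function on $\R^{n+1}$ which is odd in $y$. By
\eqref{eq:bounds}, $|R|\leq L|y|$. Let $\tilde\lambda$ be $\lambda$ minus its
reflection in $\{y=0\}$; it is locally finite on $\R^{n+1}$ by
\eqref{eq:lambda}. We claim that
\begin{equation}\label{eq:R}
-\tfrac12\Delta R=\tilde\lambda\qquad\text{as distributions on }\R^{n+1}.
\end{equation}
This holds away from $\{y=0\}$. As both sides are odd, it suffices to test it
on an odd function $\phi\in C_c^\infty$. Let $\chi_\eps(y)=\chi(y/\eps)$, where
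$\chi$ is smooth, vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Since
$|\phi|\leq C|y|$, the function $\Delta(\chi_\eps\phi)-\chi_\eps\Delta\phi$ is bounded
by $C/\eps$. It is supported on a set of volume at most $C\eps$, on which
$|R|\leq2L\eps$. Testing against $\chi_\eps\phi$ and letting $\eps\to0$ proves
\eqref{eq:R}.

Next, $\tilde\lambda(A)\leq\tilde\lambda(A+he)$ for all bounded Borel sets $A$ and
all $h>0$. For $A\subseteq\Hh$ this is \eqref{eq:lambda}; for
$A\subseteq\{y<-h\}$ it follows by reflection; and for
$A\subseteq\{-h\leq y\leq0\}$ we have $\tilde\lambda(A)\leq0\leq\tilde\lambda(A+he)$.
Consequently the distribution
\[
\omega=\tfrac12\partial_y\tilde\lambda
\]
is a nonnegative measure. It vanishes on $O$, because $\tilde\lambda$ does.

\medskip
\emph{Step 3: the vertical derivative.} By \eqref{eq:R} and (F1),
$\frac12\partial_yR$ is given by a superharmonic function $q$ on $\R^{n+1}$ with
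Riesz measure $\omega$. It is even in $y$ and harmonic in $O$. Put
\[
g=\Lambda-q .
\]
This function is subharmonic away from the origin. In $\Hh$ we have
$g=-\frac12\partial_yV\geq0$ as distributions, so $g\geq0$ everywhere by symmetry
and (F1).

For $h>0$, the identity $R(z+he)=R(z)+2\int_0^hq(z+se)\,ds$ holds for almost
every $z\in\Hh$. Both sides are superharmonic in $\Hh$, so it holds for every
$z\in\Hh$. Letting $z$ descend to $\{y=0\}$ with $z+he$ fixed gives
$R(x,y)=2\int_0^yq(x,s)\,ds$. In other words,
\begin{equation}\label{eq:baiocchi}
V(x,y)=\Gamma(x)-\int_{-y}^yg(x,s)\,ds\qquad\text{for }x\neq0,\ y\geq0 .
\end{equation}
Since $V\geq U$, it follows that
\begin{equation}\label{eq:gu}
\int_\R g(x,s)\,ds\leq u(x)\qquad\text{for }x\neq0 .
\end{equation}

We deduce that $g$ tends to $0$ at infinity. For $|z|>1$ we have
$g(z)\leq C\int_{B(z,1)}g$. If $\mu$ has finite second moment, this tends to $0$
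because $g$ is integrable, by \eqref{eq:uint} and \eqref{eq:gu}. If $n\geq3$,
then $u\leq\Gamma$. So the integral tends to $0$ as $|x|\to\infty$, uniformly in
$y$. It also tends to $0$ as $|y|\to\infty$ with $x$ bounded, since $g$ is
integrable on every cylinder $\{|x|<r\}$.

We also deduce that $g=0$ q.e.\ outside $O$. Consider the superharmonic
functions $q_k(z)=k\int_0^{1/k}q(z+se)\,ds$. They converge to $q$ almost
everywhere, by Lebesgue differentiation on vertical lines. By (F2), the
regularizations of $\inf_{k\geq j}q_k$ increase, as $j\to\infty$, to a
superharmonic function which equals $\liminf_kq_k$ q.e. By (F1), this function
is $q$. On the other hand, let $z\in\overline\Hh\setminus O$ with $x\notin P$. By
\eqref{eq:contact} and \eqref{eq:baiocchi}, $g(z+se)=0$ for almost every $s>0$,
so $q_k(z)\to\Lambda(z)$. Hence $q=\Lambda$ q.e.\ on $\overline\Hh\setminus O$, and
by symmetry q.e.\ on $\R^{n+1}\setminus O$.

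\medskip
\emph{Step 4: the exit law.} Write $T=T_\Omega$. The function $q$ is bounded,
because it is harmonic near the origin, locally bounded below, at most
$\Lambda$, and tends to $0$ at infinity. Being nonnegative and upper
semicontinuous, $g$ is continuous wherever it vanishes. So $q$ is continuous
and equal to $\Lambda$ at quasi-every point of $\partial\Omega$. Brownian motion in
$\R^{n+1}$ is transient and avoids polar sets, so optional stopping gives
\[
g(z)=\Lambda(z)-\E_z\left[\Lambda(Z_T);\,T<\infty\right]\qquad\text{for }z\in\Omega .
\]
That is, on $\Omega$ the function $g$ is the Green function with pole at $0$. On
any other component of $O$, $g$ is bounded and harmonic, with limit $0$ at
infinity and at quasi-every boundary point, so it vanishes. Thus $g$ is the
occupation density of $Z$ up to time $T$. Applying Lemma \ref{lem:occ} to $Z$
and taking Laplacians, we find that $\omega$ is the law of $Z_T$ on
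$\{T<\infty\}$.

Let $\nu$ be the $x$-marginal of $\omega$. Take $0\leq\phi\in C_c^\infty(\R^n)$ and an
even $\chi\in C_c^\infty(\R)$ which is nonincreasing on $[0,\infty)$, with
$\chi(0)=1$. By \eqref{eq:lambda},
\[
\int\phi(x)\chi(y)\,d\omega=-\frac12\int\phi(x)\chi'(y)\,d\tilde\lambda
=\int_\Hh\phi(x)|\chi'(y)|\,d\lambda\leq\int\phi\,d\mu .
\]
Letting $\chi$ increase to $1$ shows that $\nu\leq\mu$.

If $\mu$ has finite second moment, then $\E T=\int g<\infty$. Hence $\nu$ is a
probability measure, and $\nu=\mu$. If $n\geq3$ and $\mu$ is arbitrary, then Lemma
\ref{lem:occ} and \eqref{eq:gu} give $\Gamma-\Gamma*\nu\leq\Gamma-\Gamma*\mu$ almost
everywhere. Since $\Gamma>0$ and $\mu-\nu\geq0$, this again forces $\nu=\mu$, and in
particular $T<\infty$ almost surely. In both cases $\Omega$ embeds $\mu$.
\end{proof}

\section{Properties and examples}\label{sec:examples}

\subsection{The Cauchy distribution}

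For the standard Cauchy law we have $Q(t)=t$, and a residue computation in
\eqref{eq:f} gives $f(z)=z-i$. The domain is the half-plane $\{y>-1\}$.
Boudabra and Markowsky \cite{BM2} noticed that a formal use of their method
yields this half-plane although the Fourier coefficients do not exist, and
asked whether that was a coincidence. Formula \eqref{eq:f} explains it. For a
centered integrable law, the term linear in $z$ integrates to zero, and $f$,
viewed on the disc, is the Schwarz integral of $\theta\mapsto G(\theta/2\pi)$.
This is exactly their map, and \eqref{eq:f} extends it to all laws satisfying
\eqref{eq:tail}.

\subsection{The endpoint moments}

\begin{prop}\label{prop:endpoints}
Let $p=\frac12$ or $p=1$. There is a law $\mu\neq\delta_0$ with finite $p$-th
moment, centered if $p=1$, such that $\E T_\Omega^{p/2}=\infty$ for every simply
connected planar domain $\Omega$ which embeds it.
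\end{prop}

\begin{proof}
Suppose that $\Omega$ is simply connected and $\E T_\Omega^{1/4}<\infty$. Then
$M=\sup_{t\leq T_\Omega}|Z_t|$ satisfies $\E\sqrt M<\infty$, by the
Burkholder--Davis--Gundy inequality. Fix $a\notin\Omega$. By Beurling's estimate,
Brownian motion started at $z\in\Omega$ reaches distance $r$ from $a$ before
leaving $\Omega$ with probability at most $C\sqrt{|z-a|/r}$. The strong Markov
property at the circle $\{|z|=s\}$ then gives
\[
\sqrt r\;\Pp(M>r)\leq C\sqrt s\;\Pp(M\geq s)\qquad\text{for }|a|\leq s\leq r .
\]
Integrating against $ds/s$, we get
$\sqrt r\,\log(r/|a|)\,\Pp(M>r)\leq C\,\E\sqrt M$. So the embedded law satisfies
$\mu(|x|>r)=O(r^{-1/2}/\log r)$. Now let $r_k=e^{k^3}$, and let $\mu$ be
proportional to $\sum_{k\geq1}k^{-2}r_k^{-1/2}\delta_{r_k}$. This law has a finite
moment of order $\frac12$, and violates the bound along $r=r_k/2$.

If $\E T_\Omega^{1/2}<\infty$, then the Riemann map of $\Omega$ is in $H^1$. By a
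theorem of M.~Riesz \cite[Chapter 4]{Du}, if the real part of an $H^1$ function
is bounded below, then it lies in $L\log L$. So any centered law which is
bounded below and has $\int|x|\log^+|x|\,d\mu=\infty$ serves for $p=1$.
\end{proof}

By Theorem \ref{thm:plane}, both of these laws are embedded by simply
connected domains. It is only the moment of the exit time that fails.

\subsection{A Skorokhod embedding that no domain reproduces}

\begin{prop}\label{prop:counter}
For every $n\geq2$ there is a law $\mu$ on $\{x\in\R^n:1\leq|x|\leq2\}$ which has a
Skorokhod embedding of finite mean, but which is not embedded by any domain
$\Omega\subseteq\R^{n+m}$ with $\E T_\Omega<\infty$, for any $m$. If $n\geq3$, it is
not embedded by any domain at all.
\end{prop}

\begin{proof}
Let $A=\{1<|x|<2\}$. Choose open balls $B_k\subseteq A$, $k\geq1$, whose centers
are dense in $A$. Since points are polar, we may take $B_k$ so small that $X$
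hits it before the sphere $\{|x|=2\}$ with probability at most $2^{-k-1}$. Let $S$
be the hitting time of $\{|x|=2\}\cup\bigcup_kB_k$, and let $\mu$ be the law of
$X_S$. Clearly $\E S<\infty$.

By Lemma \ref{lem:occ}, $u=\Gamma-U$ is the occupation density up to time $S$. It
vanishes almost everywhere on each $B_k$, and hence on a dense subset of $A$.
But with probability at least $\frac12$ the path crosses $A$ before it is
stopped, so $A\cap\{u>0\}$ has positive Lebesgue measure. The potential $U$ is
discontinuous at every point of this nonpolar set, and Theorem
\ref{thm:space} applies.
\end{proof}

\section{Other directions and open questions}\label{sec:open}

The hypothesis on the support in Theorem \ref{thm:plane}(ii) cannot be
dropped. The complement of a horizontal ray embeds a law whose tail is of
order $s^{-1/2}$, and this law violates \eqref{eq:tail}. By Beurling's
estimate, no simply connected domain produces a heavier tail.

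\begin{question}
Among the laws which violate \eqref{eq:tail} and satisfy
$\mu(|x|>s)=O(s^{-1/2})$, which are embedded by a simply connected planar
domain?
\end{question}

Theorem \ref{thm:space} makes no claim about simple connectivity, and for
$n=2$ it does not cover exit times of infinite mean.

\begin{question}
Which laws on $\R^n$ are embedded by a simply connected domain in some
$\R^{n+m}$? Which laws on $\R^2$ are embedded by a domain when no integrability
is required of the exit time?
\end{question}

\end{document}
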